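\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\field}{\Bbbk}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{Gotzmann squarefree ideals from one hyperplane section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We derive the Hoefel--Mermin classification of Gotzmann
squarefree ideals directly from Macaulay's theorem, by counting
dimensions modulo the sum of the variables.

\section{Introduction}

Let $\field$ be any field and $S=\field[x_1,\dots,x_n]$.

Macaulay \cite{Ma} determined how slowly a homogeneous ideal of $S$ can
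grow from one degree to the next, and showed that lex ideals grow at
this minimal rate. The ideals which do so in every degree are called
\emph{Gotzmann}. By a theorem of Herzog and Hibi \cite{HH}, they are
exactly the ideals with the same graded Betti numbers as a lex ideal.

Several families of Gotzmann ideals have been described explicitly.
Murai and Hibi \cite{MH2} treat those with at most $n$ generators, and
Hoefel \cite{Ho} treats edge ideals of graphs. Hoefel and Mermin
\cite{HM} settle the case of arbitrary squarefree monomial ideals. Their
theorem says that the proper Gotzmann squarefree ideals are those
obtained from zero by repeatedly adjoining a new variable as a generator
or multiplying by a new variable.

The hard part of that theorem is to show that a Gotzmann squarefree
ideal either contains a variable or has a variable as a common factor.
Hoefel and Mermin do this by passing to $S/(x_1^2,\dots,x_n^2)$. They use
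the Kruskal--Katona theorem to construct a squarefree lex ideal with the
same Hilbert function, and a result of Aramova, Avramov, and Herzog
\cite{AAH} to show that it is again Gotzmann. They then exchange one of
its generators for a monomial which is not squarefree and compare the
growth of the two ideals.

In this paper we replace all of those steps with one dimension count
modulo $x_1+\dots+x_n$. The count shows that the ordinary lex ideal with
the same Hilbert function is saturated (unless it is the maximal ideal),
and the required variable is then easy to find. Besides Macaulay's
theorem, we need only two textbook facts: the Hilbert function determines
the Krull dimension, and a proper squarefree ideal is an intersection of
primes generated by variables.

The closest earlier work besides \cite{HM} is that of Sbarra, who
observes in \cite[Section 1]{Sb}, in characteristic zero, that the lex
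ideal of a saturated Gotzmann ideal is saturated. He deduces this from
the equality of their Betti numbers. One could reach the classification
by combining that argument with \cite[Theorem 1.1]{MH2}, whose proof uses
generic initial ideals and Gotzmann's persistence theorem. Our count
needs none of these tools. The idea of studying growth through a
hyperplane section comes from Green \cite{Gr} (see also Gasharov
\cite{Ga}), although we use neither his restriction theorem nor a general
hyperplane. The concluding induction is the one in \cite{HM}, run in both
directions; similar inductions appear in \cite{Sb} and \cite{MH2}.

Section 2 states Macaulay's theorem and proves one elementary lemma on
lex segments. Section 3 contains the dimension count and the
classification. It ends with a direct proof that a Gotzmann squarefree
ideal has at most $n$ generators, a bound for which Hoefel and Mermin
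report finding no simple argument.

\section{Background and Notation}

Ideals are always homogeneous, and generators are always minimal
generators. An ideal is \emph{squarefree} if it is generated by
squarefree monomials. We put $\mm=(x_1,\dots,x_n)$, write $I_d$ for the
degree $d$ component of $I$, and write $|V|$ for the dimension of a vector
space $V$. For $V\subseteq S_d$, we set
$\mm_1V=x_1V+\dots+x_nV\subseteq S_{d+1}$.

\begin{definition}
An ideal $I$ is \emph{Gotzmann} if $|\mm_1I_d|\le|\mm_1V|$ for every $d$
and every subspace $V\subseteq S_d$ with $|V|=|I_d|$.
\end{definition}

This property is unaffected by permuting the variables.

\begin{definition}
A monomial $u$ \emph{precedes} a monomial $v$ of the same degree if $u$
has the larger exponent at the first variable where they differ. A
\emph{lex segment} is the span of an initial segment of the monomials of
$S_d$ in this order. A \emph{lex ideal} is an ideal whose components are
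all lex segments.
\end{definition}

\begin{theorem}[Macaulay \cite{Ma}; see also {\cite[Section 4.2]{BH}}]
\label{macaulay}
Let $V\subseteq S_d$ be a subspace and $W\subseteq S_d$ the lex segment
with $|W|=|V|$. Then $\mm_1W$ is a lex segment and
$|\mm_1W|\le|\mm_1V|$.
\end{theorem}

It follows that, for any ideal $I$, the lex segments $L_d$ with
$|L_d|=|I_d|$ form an ideal $L$, the \emph{lexification} of $I$. Since $I$
has $|I_{d+1}|-|\mm_1I_d|$ generators of degree $d+1$, we also obtain the
usual criterion:

\begin{corollary}\label{criterion}
For an ideal $I$ with lexification $L$, the following are equivalent:
\begin{itemize}
\item[(i)] $I$ is Gotzmann.
\item[(ii)] $|\mm_1I_d|=|\mm_1L_d|$ for all $d$.
\item[(iii)] In each degree, $I$ has as many generators as $L$.
\end{itemize}
\end{corollary}

The following two properties of lex segments are standard.

\begin{lemma}\label{segments}
Let $n\ge1$ and let $W\subseteq S_d$ be a lex segment.
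\begin{itemize}
\item[(a)] We have $\mm_1W\cap(x_n)=x_nW$.
\item[(b)] If $V\subseteq S_d$ is a subspace with $|V|>|W|$, then
$|\mm_1V|>|\mm_1W|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both sides are spanned by monomials, and the left contains the right.
Suppose that $w\in W$ is a monomial and $x_n$ divides $x_iw$. Then
$x_iw/x_n$ equals or precedes $w$, so it lies in $W$. Hence
$x_iw\in x_nW$.

(b) Let $U\supsetneq W$ be the lex segment with $|U|=|V|$. The inclusion
$\mm_1U\supseteq\mm_1W$ is strict, because by (a) the two spaces meet
$(x_n)$ in $x_nU\ne x_nW$. Theorem \ref{macaulay} now gives
$|\mm_1V|\ge|\mm_1U|>|\mm_1W|$.
\end{proof}

\section{Classifying Gotzmann Squarefree Ideals}

We begin with the dimension count. It compares the restriction of $I$ to
the hyperplane $x_1+\dots+x_n=0$ with the restriction of its lexification
to the hyperplane $x_n=0$.

\begin{proposition}\label{count}
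Let $n\ge2$, and let $I\subsetneq\mm$ be a Gotzmann squarefree ideal with
lexification $L$. Then $L:x_n=L$.
\end{proposition}

\begin{proof}
Since $I\subsetneq\mm$ is squarefree, it is an intersection of primes
generated by proper subsets of the variables. None of these contains
$\ell=x_1+\dots+x_n$, so $I:\ell=I$.

Identify both $S/(\ell)$ and $S/(x_n)$ with
$Q=\field[x_1,\dots,x_{n-1}]$, and let $\nn=(x_1,\dots,x_{n-1})\subset Q$.
Fix $d\ge1$. Let $V\subseteq Q_d$ be the image of $I_d$ modulo $\ell$, and
let $W\subseteq Q_d$ be the image of $L_d$ modulo $x_n$. Then $W$ is a lex
segment of $Q$.

Reduction modulo $\ell$ maps $\mm_1I_d$ onto $\nn_1V$, with kernel
containing $\ell I_d$. Reduction modulo $x_n$ maps $\mm_1L_d$ onto
$\nn_1W$, with kernel exactly $x_nL_d$ by Lemma \ref{segments}(a). As $I$
is Gotzmann,
\[
|\nn_1V|\;\le\;|\mm_1I_d|-|I_d|\;=\;|\mm_1L_d|-|L_d|\;=\;|\nn_1W|.
\]
Hence $|V|\le|W|$, by Lemma \ref{segments}(b) applied in $Q$.

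The surjections $L_d\to W$ and $I_d\to V$ have kernels $x_n(L:x_n)_{d-1}$
and $\ell(I:\ell)_{d-1}=\ell I_{d-1}$, respectively. Therefore
\[
|(L:x_n)_{d-1}|=|L_d|-|W|\le|I_d|-|V|=|I_{d-1}|=|L_{d-1}|.
\]
This holds for all $d\ge1$, and $L\subseteq L:x_n$, so the two ideals are
equal.
\end{proof}

The key lemma of \cite{HM} follows at once.

\begin{lemma}\label{variable}
Let $I$ be a nonzero Gotzmann squarefree ideal which contains no
variable. Then $I\subseteq(x_i)$ for some $i$.
\end{lemma}

\begin{proof}
The hypotheses force $n\ge2$ and $I\subsetneq\mm$. Let $L$ be the
lexification of $I$. Since $|L_1|=|I_1|=0$, we have $x_1\notin L$. By
Proposition \ref{count}, $x_1x_n^{d-1}\notin L$ for all $d\ge1$. This
monomial precedes every monomial of degree $d$ not divisible by $x_1$, so
$L\subseteq(x_1)$.

Consequently $\dim S/I=\dim S/L\ge n-1$. Thus $I$ has a minimal prime of
height one, and this prime is generated by a variable.
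\end{proof}

Removing a variable, whether it is a common factor or a generator, does
not affect the Gotzmann property.

\begin{lemma}\label{operations}
Fix a variable $x_i$, and let $S'$ be the polynomial ring on the other
variables.
\begin{itemize}
\item[(a)] An ideal $J\subseteq S$ is Gotzmann if and only if $x_iJ$ is.
\item[(b)] An ideal $J\subsetneq S'$ is Gotzmann in $S'$ if and only if
$(x_i)+JS$ is Gotzmann in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $i=1$. Let $M$ be the lexification of $J$, in $S$ for (a) and
in $S'$ for (b). In each degree the multiples of $x_1$ precede all other
monomials. So in (a) the ideal $x_1M$ is lex, and it has the Hilbert
function of $x_1J$. In (b) the ideal $(x_1)+MS=x_1S\oplus M$ is lex, and
it has the Hilbert function of $(x_1)+JS=x_1S\oplus J$.

For $J$ and $M$ alike, the operation in (a) raises the degree of every
generator by one, and the operation in (b) adds one linear generator.
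Both claims now follow from Corollary \ref{criterion}(iii).
\end{proof}

We can now prove the classification. The unit ideal is trivially
Gotzmann, so we consider proper ideals. In the statement, any $m_j$ may
equal $1$, and $s=0$ gives the zero ideal.

\begin{theorem}[Hoefel, Mermin \cite{HM}]\label{classify}
A squarefree ideal $I\subsetneq S$ is Gotzmann if and only if
\begin{equation*}
I=m_1(X_1)+m_1m_2(X_2)+\dots+m_1\cdots m_s(X_s),
\tag{$\star$}\label{form}
\end{equation*}
where the $m_j$ are squarefree monomials, the $X_j$ are nonempty sets of
variables, and no variable occurs in more than one of
$m_1,\dots,m_s,X_1,\dots,X_s$.
\end{theorem}

\begin{proof}
The generators of an ideal of the form \eqref{form} are the monomials
$m_1\cdots m_jx$ with $x\in X_j$, since each such $x$ divides only one of
these monomials. In particular, every variable in the expression divides
a generator.

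We induct on the sum of the degrees of the generators of $I$, allowing
any number of variables. The zero ideal is Gotzmann and has the form
\eqref{form}, so let $I\ne0$. Consider two situations:
\begin{itemize}
\item[(A)] $I=x_iJ$, where $J\subsetneq S$ is squarefree and $x_i$ divides
no generator of $J$.
\item[(B)] $I=(x_i)+JS$, where $J$ is a proper squarefree ideal of the
polynomial ring on the variables other than $x_i$.
\end{itemize}
In either situation the inductive hypothesis applies to $J$, and by Lemma
\ref{operations}, $I$ is Gotzmann exactly when $J$ is.

Let $I$ be Gotzmann. If it contains a variable then (B) holds, and
otherwise (A) holds by Lemma \ref{variable}. So $J$ is Gotzmann, and has
an expression \eqref{form} in which $x_i$ does not occur. To obtain one
for $I$, multiply $m_1$ by $x_i$ in case (A). In case (B), put the
monomial $1$ and the set $\{x_i\}$ at the front of the two lists.

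Conversely, let $I$ have the form \eqref{form}. If some $x_i$ divides
$m_1$, then (A) holds, with $J$ obtained by changing $m_1$ to $m_1/x_i$.
If $m_1=1$, choose $x_i\in X_1$. Then (B) holds, with $J$ obtained by
deleting $x_i$ from $X_1$ and dropping the first summand if $X_1$ becomes
empty. In both cases $J$ has the form \eqref{form}, so $J$ is Gotzmann,
and hence so is $I$.
\end{proof}

Theorem \ref{classify} shows that a proper Gotzmann squarefree ideal has
at most $n$ generators. This bound also follows directly from Proposition
\ref{count}, because a saturated proper lex ideal has fewer than $n$
generators \cite[Corollary 1.4]{MH1}. We give the argument in full.

\begin{corollary}
A Gotzmann squarefree ideal $I\subsetneq\mm$ has at most $n-1$
generators.
\end{corollary}

\begin{proof}
We may assume $I\ne0$, so that $n\ge2$. By Corollary \ref{criterion} it is
enough to count the generators of the lexification $L$. None is divisible
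by $x_n$, since $L:x_n=L$. So it suffices to show that no two have the
same last variable.

Suppose that distinct generators $u$ and $v$ both have last variable
$x_j$. Let $x_i$ be the first variable at which their exponents differ,
with $u$ having the larger one. As $v$ does not divide $u$, we have $i<j$.
Hence the monomial $w$ obtained from $u$ by setting
$x_{i+1}=\dots=x_n=1$ is a proper divisor of $u$. Choose $a,b\ge0$ so that
$wx_n^a$ and $vx_n^b$ have equal degree. The first precedes the second, so
$wx_n^a\in L$. Then $w\in L$, contradicting the minimality of $u$.
\end{proof}

\begin{thebibliography}{AAH}

\bibitem[AAH]{AAH}
A.~Aramova, L.~L. Avramov, and J.~Herzog, \emph{Resolutions of monomial
ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc.
\textbf{352} (2000), 579--594.

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in
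Advanced Mathematics, vol.~39, Cambridge University Press, 1993.

\bibitem[Ga]{Ga}
V.~Gasharov, \emph{Extremal properties of Hilbert functions}, Illinois J.
Math. \textbf{41} (1997), 612--629.

\bibitem[Gr]{Gr}
M.~Green, \emph{Restrictions of linear series to hyperplanes, and some
results of Macaulay and Gotzmann}, Algebraic curves and projective
geometry (Trento, 1988), Lecture Notes in Math., vol.~1389, Springer,
1989, pp.~76--86.

\bibitem[HH]{HH}
J.~Herzog and T.~Hibi, \emph{Componentwise linear ideals}, Nagoya Math. J.
\textbf{153} (1999), 141--153.

\bibitem[Ho]{Ho}
A.~H. Hoefel, \emph{Gotzmann edge ideals}, Comm. Algebra \textbf{40}
(2012), 1222--1233.

\bibitem[HM]{HM}
A.~H. Hoefel and J.~Mermin, \emph{Gotzmann squarefree ideals}, Illinois J.
Math. \textbf{56} (2012), 397--414; arXiv:1010.3194.

\bibitem[Ma]{Ma}
F.~S. Macaulay, \emph{Some properties of enumeration in the theory of
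modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927),
531--555.

\bibitem[MH1]{MH1}
S.~Murai and T.~Hibi, \emph{The depth of an ideal with a given Hilbert
function}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1533--1538;
arXiv:math/0608188.

\bibitem[MH2]{MH2}
S.~Murai and T.~Hibi, \emph{Gotzmann ideals of the polynomial ring}, Math.
Z. \textbf{260} (2008), 629--646; arXiv:math/0703620.

\bibitem[Sb]{Sb}
E.~Sbarra, \emph{Ideals with maximal local cohomology modules}, Rend. Sem.
Mat. Univ. Padova \textbf{111} (2004), 265--275; arXiv:math/0212173.

\end{thebibliography}

\end{document}
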